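\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\kb}{\overline{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tX}{\widetilde{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
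\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hgt}{ht}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Descent of the cone conjecture in positive characteristic]{The cone conjecture descends to Calabi--Yau images in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be any field of characteristic $p>0$, and let $(X,\Delta)$ be a klt Calabi--Yau pair over $\kb$ that has a log resolution or is strongly $F$-regular. We prove that the nef cone conjecture passes from $(X,\Delta)$ to every Calabi--Yau pair over $k$ onto which $X$ maps, and that the movable cone conjecture does so when the morphism is finite. The morphism need not be Galois, separable or crepant. Nothing is assumed about the shape of the cones, or about the singularities of the target beyond normality.

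For such pairs, this extends Gachet's descent theorem from well-clipped cones, finite groups and perfect fields to all cones, all finite group schemes and all fields of characteristic $p$. It proves the nef cone conjecture for every Calabi--Yau image of a product of abelian varieties, Enriques surfaces, projective spaces and, if $p>2$, K3 surfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Many Calabi--Yau varieties are constructed as images of simpler ones. The nef cone of such an image is a linear slice of the nef cone of the source. Automorphisms are harder to follow, since an automorphism of the source has no reason to respect the fibres. The Morrison--Kawamata cone conjecture ties cones and automorphisms together, so it is not clear that it passes to images.

\begin{definition}\label{def-pair}
A \emph{variety} over a field $k$ is a normal integral projective $k$-scheme. A \emph{Calabi--Yau pair} $(X,\Delta)$ consists of a variety and an effective $\Q$-divisor with $K_X+\Delta\sim_{\Q}0$. We put no upper bound on the coefficients of $\Delta$. The pair satisfies
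\begin{enumerate}
\item the \emph{nef cone conjecture} if $\Aut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Nef^+(X)$;
\item the \emph{movable cone conjecture} if $X$ is $\Q$-factorial and $\PsAut^*(X,\Delta)$ has a rational polyhedral fundamental domain on $\Mov^+(X)$.
\end{enumerate}
Here $\cC^+$ is the convex hull of the rational points of $\overline{\cC}$. The groups $\Aut(X,\Delta)$ and $\PsAut(X,\Delta)$ consist of the automorphisms and the pseudoautomorphisms over $k$ that preserve $\Delta$, and a star denotes the image in $\GL(N^1(X))$.
\end{definition}

The conjecture predicts that klt Calabi--Yau pairs have these properties; see \cite{Tot10} and \cite[Conjecture 1.2]{Gac25}. Gachet asks whether the movable version is inherited by finite quotients \cite[Question 1.3]{Gac25}. She obtains a positive answer for finite groups over perfect fields when the movable cone is \emph{well-clipped}, that is, cut out of a self-dual homogeneous cone by suitable reflection hyperplanes \cite[Theorem 1.6]{Gac25}. Her main application concerns finite quotients of products of complex abelian varieties, primitive symplectic varieties and rational surfaces \cite[Theorem 1.4]{Gac25}.

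In characteristic $p$, finite groups and perfect fields account for only some of the standard constructions. Non-reduced group schemes already occur for Enriques surfaces, and in the weak Beauville--Bogomolov decomposition \cite{PZ}. Generic fibres of fibrations are defined over imperfect fields. We therefore consider a broader question.

\begin{question}\label{qu}
Suppose that a Calabi--Yau pair over $k$ is, geometrically, the image of a klt Calabi--Yau pair that satisfies the cone conjecture. Does it satisfy the cone conjecture over $k$?
\end{question}

\subsection{Main results}

\begin{theorem}\label{thm-main}
Let $k$ be a field of characteristic $p>0$. Let $(X,\Delta)$ be a klt Calabi--Yau pair over $\kb$ that has a projective log resolution or is strongly $F$-regular. Let $(Y,\Delta_Y)$ be any Calabi--Yau pair over $k$, and let $f\colon X\to Y_{\kb}$ be a surjective morphism.
\begin{enumerate}
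\item If $(X,\Delta)$ satisfies the nef cone conjecture, then so does $(Y,\Delta_Y)$.
\item If $f$ is finite and $(X,\Delta)$ satisfies the movable cone conjecture, then so does $(Y,\Delta_Y)$.
\end{enumerate}
\end{theorem}

The hypothesis on the singularities of $(X,\Delta)$ holds if $X$ is smooth and $\Delta=0$. It holds for all klt pairs of dimension at most three by \cite{CP}. No relation between $\Delta$ and $\Delta_Y$ is required. The pair $(Y,\Delta_Y)$ need not be log canonical, and $Y_{\kb}$ need not be reduced. On the other hand, the Calabi--Yau condition on $Y$ cannot be dropped, even when $X$ is an abelian surface; see Example \ref{ex-sharp}.

The first consequence answers Gachet's question for these pairs, and extends the answer to group schemes.

\begin{corollary}\label{cor-quotients}
Let $(X,\Delta)$ be a Calabi--Yau pair over a field $k$ of characteristic $p>0$. Suppose that its base change to $\kb$ is as in Theorem \ref{thm-main} and satisfies the nef (resp.\ movable) cone conjecture. Let $G$ be a finite $k$-group scheme acting on $X$. Then $X/G$ underlies a Calabi--Yau pair, and every such pair satisfies the nef (resp.\ movable) cone conjecture. This applies in particular to the quotient pair $(X/G,\Delta_G)$ by a finite subgroup $G$ of $\Aut(X,\Delta)$.
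\end{corollary}

The second is a counterpart of \cite[Theorem 1.4]{Gac25} in which quotients are replaced by arbitrary images.

\begin{corollary}\label{cor-products}
Let $k$ be a field of characteristic $p>0$. Let $X$ be a product over $\kb$ of an abelian variety, Enriques surfaces, projective spaces and, if $p>2$, K3 surfaces. Every Calabi--Yau pair $(Y,\Delta_Y)$ over $k$ that admits a surjective morphism $X\to Y_{\kb}$ satisfies the nef cone conjecture. If the morphism is finite, it also satisfies the movable cone conjecture.
\end{corollary}

For purely inseparable morphisms, the conjecture also ascends.

\begin{corollary}\label{cor-homeo}
Let $(X,\Delta)$ and $(X',\Delta')$ be klt Calabi--Yau pairs over an algebraically closed field of characteristic $p>0$, each of which has a projective log resolution or is strongly $F$-regular. If there is a finite universal homeomorphism $X\to X'$, then the nef (resp.\ movable) cone conjecture holds for one pair if and only if it holds for the other.
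\end{corollary}

We outline the proof of Theorem \ref{thm-main} for a finite morphism $f$. It has three ingredients.

The first is convex geometry. The operator $f^*f_*$ is a multiple of a projection, and it preserves the cone. Its centralizer has a rational polyhedral fundamental domain on the slice defined by $Y$, whatever the shape of the cone (Proposition \ref{prop-convex}). This numerical statement does not yet give automorphisms of $Y$. For instance, if $f$ is purely inseparable, then $f^*f_*$ is a scalar and the statement is empty.

The second ingredient is that $\Aut^0(X,\Delta)$ acts transitively on the line bundles algebraically equivalent to a given ample one (Theorem \ref{thm-translations}). This allows us to replace numerical equivalence by $\Q$-linear equivalence.

The third and main ingredient is a finiteness theorem for the translates of the function field of $Y$ inside that of $X$ (Theorem \ref{thm-finite}). We spread everything out to varieties over $\Fp$. The klt condition keeps the orbits of the divisors at infinity bounded. This bounds the heights and degrees of the translated subfields, and over a finite field such bounds give finiteness.

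\subsection{Relationship with previous work}
The closest earlier result is \cite[Theorem 1.6]{Gac25}, and the plan of descending a centralizer comes from that paper. Galois descent for K3 surfaces is due to Bright--Logan--van Luijk \cite{BLvL}; see \cite[Section 1.3]{Gac25} for further references. The cases of the conjecture that enter Corollary \ref{cor-products} are due to Prendergast-Smith \cite{PS12}, Lieblich--Maulik \cite{LM18} and Brandhorst--Martin--Schnieders \cite{BMS}.

Over $\mathbb{C}$, F.~Xu \cite{FXu} has proved the conjecture for rationally connected klt pairs, assuming good minimal models. Szendr\H{o}i \cite{Sze99} and Serebrennikov \cite{Ser26} prove finiteness results for polarizations of bounded degree, which are related in spirit to Theorem \ref{thm-finite}. These results are in characteristic zero, and we do not use them.

Lemma \ref{lem-siegel} is a version, for non-invertible operators, of Looijenga's Siegel property \cite[Theorem 3.8]{Loo14}.

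In characteristic zero, Theorem \ref{thm-translations} is proved by J.~Xu \cite{JXu}. Our proof follows the numerical flatness method of Patakfalvi--Zdanowicz \cite{PZ}. For strongly $F$-regular pairs, closely related structure theorems for the Albanese morphism are due to Y.~Zhang \cite{Zha26}, in the globally $F$-split case, and to Fan--Zhang \cite{FZ26}, who also vary the polarization over a dual abelian variety. We claim no novelty for Theorem \ref{thm-translations} in that case. We give a full proof because klt singularities need not be $F$-regular.

Section \ref{sec-valuations} draws on the weight function of Musta\c{t}\u{a}--Nicaise \cite{MN15} and on Temkin's description of it by logarithmic forms \cite{Tem16}. Lo Bianco \cite{LB17} similarly uses an invariant volume form over a non-archimedean field to prove that certain induced actions have finite order. The estimate in Lemma \ref{lem-criterion} is the one by which Hara--Watanabe \cite{HW02} show that $F$-regular singularities are log terminal.

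\subsection{Limitations and future directions}
Theorem \ref{thm-main} is a descent result. It does not prove the cone conjecture for $(X,\Delta)$ itself. It also does not contain every case of \cite[Theorem 1.6]{Gac25}, which is stated in all characteristics and for pairs that need not be Calabi--Yau. Our counting argument needs a finite prime field, and it needs a pluricanonical form. The latter is why Definition \ref{def-pair} asks for $\Q$-linear rather than numerical triviality.

Two parts of Question \ref{qu} in characteristic $p$ are not settled here. One is the movable cone conjecture for morphisms that are not finite. The other is the case of klt pairs without an $F$-regular model (Definition \ref{def-model}); no such pairs exist if projective log resolutions always do.

\section{Preliminaries}

All fields have characteristic $p>0$, and $q=p^e$ always denotes a power of $p$. We write $\Fr$ for the absolute Frobenius. Birational maps act on the left, by pushforward, on functions, forms and divisors.

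\subsection{Cones of polyhedral type}
Let $V$ be a finite dimensional real vector space with a lattice. Let $\cC\subset V$ be a non-empty open convex cone whose closure contains no line. A group $\Gamma<\GL(V)$ preserving the lattice and $\cC$ is \emph{of polyhedral type} on $\cC$ if $\cC\subset\Gamma\cdot\Pi$ for some rational polyhedral cone $\Pi\subset\overline{\cC}$. This property passes to larger groups. It also passes to subgroups of finite index, by replacing $\Pi$ with a finite sum of its translates.

\begin{theorem}[{\cite[Proposition 4.1, Application 4.14, Corollary 4.15]{Loo14}}]\label{thm-loo}
The group $\Gamma$ is of polyhedral type on $\cC$ if and only if it has a rational polyhedral fundamental domain on $\cC^+$. In that case, $\Gamma$ is finitely generated.
\end{theorem}

\subsection{$F$-regular models}
Let $W$ be a variety over an $F$-finite field. By duality, a section $\psi$ of $(1-q)K_W$ defines an $\cO_W$-linear map $\Fr^e_*\cO_W\to\cO_W$, written $h\mapsto\Tr^e(h\psi)$. Let $B\ge0$ be such that $(q_0-1)(K_W+B)$ is Cartier for a power $q_0>1$ of $p$. Strong $F$-regularity of $(W,B)$ then means the following. For every affine open $U$, every non-zero $h\in\cO(U)$, and every large power $q$ of $q_0$, there is a section $\psi$ over $U$ with
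\begin{equation}\label{eq-sfr}
\dv(\psi)\ge(q-1)B|_U\qquad\text{and}\qquad\Tr^e(h\psi)=1.
\end{equation}
This property is preserved by extensions of algebraically closed fields, and it descends to $F$-finite fields of definition.

\begin{definition}\label{def-model}
An \emph{$F$-regular model} of a Calabi--Yau pair $(X,\Delta)$ consists of a birational morphism of varieties $\pi\colon\tX\to X$ and a strongly $F$-regular pair $(\tX,B)$, such that $K_{\tX}+B$ has Cartier index prime to $p$ and $B\ge\widetilde{\Delta}$. Here $\widetilde\Delta$ is defined by $K_{\tX}+\widetilde{\Delta}=\pi^*(K_X+\Delta)$.
\end{definition}

\begin{lemma}\label{lem-model}
The pair $(X,\Delta)$ of Theorem \ref{thm-main} has an $F$-regular model.
\end{lemma}

\begin{proof}
On a log resolution, give every component of $\widetilde\Delta$ the coefficient $1-1/(q-1)$, with $q\gg0$. A simple normal crossing pair with coefficients less than $1$ is strongly $F$-regular.

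If $(X,\Delta)$ is strongly $F$-regular, choose a Weil divisor $D\ge0$ with $D-K_X$ Cartier. Take $\tX=X$ and $B=\Delta+(\Delta+D)/(q-1)$. For $q\gg0$ this pair is strongly $F$-regular, and $(q-1)(K_X+B)=q(K_X+\Delta)+D-K_X$ has index prime to $p$.
\end{proof}

The next lemma is standard; compare \cite{Sch14}. It uses Fujita's vanishing theorem \cite{Fuj83}: a coherent sheaf twisted by a large multiple of an ample divisor has no higher cohomology, even after a further twist by any nef divisor.

\begin{lemma}\label{lem-trace}
Let $(\tX,B)$ be as in Definition \ref{def-model}, over an algebraically closed field. Let $M_0$ be a sufficiently large multiple of a given ample divisor. Then every Cartier divisor $M$ with $M-M_0$ nef has the following properties.
\begin{enumerate}
\item It is very ample, it has no higher cohomology, and its section ring is generated in degree one.
\item For every effective Cartier divisor $G$, there are arbitrarily large $q$ for which the trace map
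$$\Tr^e\colon H^0\big(\tX,\,qM-(q-1)(K_{\tX}+B)-G\big)\to H^0(\tX,M)$$
is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Fujita vanishing on $\tX$, and for the ideal of the diagonal on $\tX\times\tX$.

For (2), put $J=K_{\tX}+B$, fix $q_0$ with $(q_0-1)J$ Cartier, and let $q$ range over the powers of $q_0$. Put $M_q=M+(q-1)(M-J)$, so that $(M_q)_{q'}=M_{qq'}$. We may assume that $M_0-J$ is ample. Then all the $M_q-M_0$ are nef. The trace $\Fr^e_*\cO((1-q)J)\to\cO$ is surjective. Fujita vanishing for its kernel when $q=q_0$ shows that each map $H^0(M_{qq_0})\to H^0(M_q)$ is surjective. Hence so is each map $H^0(M_q)\to H^0(M)$.

By \eqref{eq-sfr}, there is $q_1=p^{e_1}$ such that $\Fr^{e_1}_*\cO((1-q_1)J-G)\to\cO$ is surjective. By Serre vanishing, $H^0(M_{qq_1}-G)\to H^0(M_q)$ is surjective for $q\gg0$. Compose the two maps.
\end{proof}

\subsection{Finite morphisms and divisors}
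We treat two cases in parallel. In the \emph{nef case}, $\cC_Z$ is the ample cone of a variety $Z$, and the lattice is that of Cartier classes. In the \emph{movable case}, $Z$ is $\Q$-factorial, $\cC_Z$ is the interior of the movable cone, and the lattice is that of Weil classes.

These cones do not change under a field extension that does not change $N^1$. Indeed, ampleness and base loci are compatible with field extensions, and any $\Q$-divisor whose class is interior to the movable cone is the sum of a movable and an ample $\Q$-divisor.

\begin{definition}
A \emph{positive projection of degree $d>0$} for $\cC\subset V$ is an endomorphism $T$ of the lattice such that
$$T^2=dT,\qquad T(\overline{\cC})\subset\overline{\cC},\qquad \ker T\cap\overline{\cC}=\{0\},\qquad T(V)\cap\cC\ne\varnothing.$$
\end{definition}

\begin{lemma}\label{lem-norm}
Let $f\colon Z\to Y$ be a finite surjective morphism of degree $d$ between varieties of dimension $n\geq 1$. If $Z$ is $\Q$-factorial, then so is $Y$. In both cases above, $T=f^*f_*$ is a positive projection of degree $d$ for $\cC_Z$, and $f^*$ identifies $\cC_Y$ with $\cC_Z\cap T(N^1(Z))$.
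\end{lemma}

\begin{proof}
A Cartier divisor $D$ on $Z$ is principal locally over $Y$. Taking norms shows that $f_*D$ is Cartier. Since $f_*f^*=d$, this gives the first assertion and the identity $T^2=dT$.

Let $Z'\to Y$ be a normal closure of $f$. The pullback of $f_*D$ to $Z'$ is a sum of pullbacks of $D$ under $Y$-morphisms $Z'\to Z$. Hence $f_*$ preserves nefness and numerical triviality. If $D$ is movable and $P\subset Y$ is a prime divisor, then some member of a multiple of $|D|$ contains no component of $f^{-1}(P)$. Its pushforward does not contain $P$. Hence $f_*$ preserves the movable cone.

The map $f^*$ also preserves both cones, so $f^*\overline{\cC_Y}=\overline{\cC_Z}\cap T(N^1(Z))$. The pullback $H$ of an ample class lies in $\cC_Z$, so we may pass to interiors. Finally, $Tx\cdot H^{n-1}=d\,x\cdot H^{n-1}$, and this is positive for non-zero $x\in\overline{\cC_Z}$.
\end{proof}

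We will also use that the class group of a variety over a finitely generated field is finitely generated \cite{Kah06}.

\section{Positive projections of cones}

\begin{lemma}\label{lem-siegel}
Let $\Pi\subset\overline{\cC}$ be a rational polyhedral cone, and fix $d>0$. Only finitely many positive projections $T$ of degree $d$ satisfy $T(V)\cap\Pi\cap\cC\neq\varnothing$.
\end{lemma}

\begin{proof}
Suppose that $(T_n)$ is a sequence of distinct such projections. Let $e_1,\dots,e_s$ be lattice vectors spanning $\Pi$, and write $e(a)=\sum a_ie_i$ for $a\in\R^s$. Let $\xi$ be a linear form that is positive on $\overline{\cC}\setminus\{0\}$. After passing to a subsequence, there is a set of indices $I$ such that $T_ne_i$ is independent of $n$ for $i\in I$, and $\xi(T_ne_i)\to\infty$ for $i\notin I$.

The span of the $e_i$ with $i\in I$ does not meet $\cC$. Indeed, suppose that it contains $x\in\cC$. For each $y\in\overline{\cC}$ there is $\varepsilon>0$ with $x-\varepsilon y\in\cC$. Then $\varepsilon\,\xi(T_ny)\le\xi(T_nx)$, and the right side is constant. So the $T_n$ are bounded, which is impossible for distinct integral endomorphisms.

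It follows that each cone
$$Q_n=\{a\in\R_{\ge0}^s\mid T_ne(a)=d\,e(a)\}$$
has an element whose support is not contained in $I$. Among these elements, choose $a_n$ with minimal support, normalized by $\sum_ia_{n,i}=1$. We may assume that $a_n$ converges to some $b\neq0$. Since $a_{n,i}\,\xi(T_ne_i)\le d\,\xi(e(a_n))$ is bounded, $b$ is supported in $I$.

The vector $z=(d-T_n)e(b)$ is therefore independent of $n$, and
$$z=\lim_{n\to\infty}\sum_{i\notin I}a_{n,i}T_ne_i\in\overline{\cC}.$$
As $T_n^2=dT_n$, we have $T_nz=0$, and so $z=0$. Thus $b\in Q_n$ for all $n$. For large $n$, the support of $b$ lies in that of $a_n$. Subtract from $a_n$ the largest multiple of $b$ that leaves all coordinates non-negative. The result lies in $Q_n$, has smaller support, and has the same coordinates outside $I$. This contradicts the choice of $a_n$.
\end{proof}

\begin{proposition}\label{prop-convex}
Let $\Gamma$ be of polyhedral type on $\cC$, and let $T$ be a positive projection. Then the centralizer $\Gamma_T$ of $T$ in $\Gamma$ induces a group of polyhedral type on $\cC\cap T(V)$.
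\end{proposition}

\begin{proof}
Choose $\Pi$ with $\cC\subset\Gamma\cdot\Pi$. Suppose that $\gamma\Pi$ meets $\cC\cap T(V)$. Then the image of $\gamma^{-1}T\gamma$ meets $\Pi\cap\cC$. By Lemma \ref{lem-siegel}, all such $\gamma$ lie in finitely many cosets $\Gamma_T\gamma_i$. The $\Gamma_T$-translates of the rational polyhedral cone $\sum_i(\gamma_i\Pi\cap T(V))$ therefore cover $\cC\cap T(V)$.
\end{proof}

\section{Translations of Calabi--Yau pairs}

In this section, $k$ is algebraically closed. We give $\Pic^0(X)$ and $\Aut^0(X,\Delta)$ their reduced structures, so the former is an abelian variety. A connected algebraic group $A$ acting on $X$ acts trivially on $\Pic^0(X)$. Every Cartier divisor $H$ thus defines a homomorphism
$$\varphi_H\colon A\to\Pic^0(X),\qquad a\mapsto aH-H.$$

\begin{theorem}\label{thm-translations}
Let $(X,\Delta)$ be a Calabi--Yau pair with an $F$-regular model, and let $H$ be ample. Then $\varphi_H\colon\Aut^0(X,\Delta)\to\Pic^0(X)$ is surjective.
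\end{theorem}

\subsection{Slopes}
Let $C$ be a smooth projective curve, and let $\kappa$ be an algebraic closure of $k(C)$. Let $\cE$ be a vector bundle on $C$. After pullback to a Frobenius cover of $C$, its Harder--Narasimhan filtration has strongly semistable quotients \cite[Theorem 2.7]{Lan04}. Divide the slopes by the degree of the cover. We obtain a decreasing filtration $(\cE_\kappa^{\ge t})_t$ of the geometric generic fibre, with rational jumps, which is independent of the cover.

For $s\in\cE_\kappa$, put $\lambda(s)=\sup\{t\mid s\in\cE_\kappa^{\ge t}\}$. Morphisms of bundles do not decrease $\lambda$. Tensor products of strongly semistable bundles are strongly semistable \cite[Theorem 6.1]{Lan04}, so $\lambda(s\otimes s')\ge\lambda(s)+\lambda(s')$. The element $s\otimes1$ of $(\Fr^{e*}\cE)_\kappa$ satisfies $\lambda(s\otimes1)=q\lambda(s)$.

The strongly semistable bundles of degree zero on $C$ form a neutral Tannakian category, and each point of $C$ gives a fibre functor \cite{Lan11}. As $k$ is algebraically closed, two fibre functors are isomorphic on any Tannakian subcategory generated by finitely many objects \cite[Theorem 3.2]{DM82}.

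\subsection{Proof of Theorem \ref{thm-translations}}
Let $n=\dim X$, and let $\pi\colon(\tX,B)\to X$ be an $F$-regular model. Choose $r\geq 1$ and a section $\theta$ of $-rK_X$ with divisor $r\Delta$. On $\tX$, its divisor is $r\widetilde\Delta$.

Fix $P\in\Pic^0(X)$. Choose a smooth projective curve $C$, points $c_0,c_1\in C$, and a line bundle $\mathcal{P}$ on $X\times C$ with $\mathcal{P}_{c_0}=\cO_X$ and $\mathcal{P}_{c_1}=P$. Let $M_0$ be a divisor on $\tX$ whose base change to $\kappa$ is as in Lemma \ref{lem-trace}. Since $\pi^*H$ is big and nef, there is an effective Cartier divisor $D$ on $\tX$ such that $\pi^*L-D-M_0$ is nef for all large multiples $L$ of $H$. Fix such an $L$, large enough that its twists by nef line bundles have no higher cohomology.

Put $\cL=L\otimes\mathcal{P}$. For $m\ge1$, define bundles on $C$ by
$$\cR_m=\mathrm{pr}_{2*}\cL^m,\qquad \mathcal{J}_m=\mathrm{pr}_{2*}\big(\pi^*\cL^m(-D\times C)\big).$$
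Their formation commutes with base change, and $\mathcal{J}_m$ is a subbundle of $\cR_m$. Write $R_m$ and $J_m$ for the fibres over $\kappa$, and $R_{m,c}$ and $J_{m,c}$ for the fibres over $c\in C$.

\medskip
\noindent\emph{Step 1. For non-zero $u\in J_m$ and $s\in R_l$, with $m,l\ge1$, we have $\lambda(u)/m\ge\lambda(s)/l$.}

Replacing $\cL$ by $\cL^m$ and $s$ by $s^m$, we may assume that $m=1$. Let $M=\pi^*\cL_\kappa(-D)$ and $U_j=H^0(\tX_\kappa,M^j)\subset R_j$, so that $U_1=J_1$. We may choose $u$ so that $a=\lambda(u)$ is the minimum of $\lambda$ on $U_1$. By Lemma \ref{lem-trace}(1), we have $\lambda\ge ja$ on $U_j$.

Consider the bundles $\cR_j^{(\rho)}=\mathrm{pr}_{2*}\big(\cL^j\otimes\mathrm{pr}_1^*\cO_X(-\rho K_X)\big)$. Fix $j_0$ and, for $0\le\rho<r$, a non-zero element $t_\rho$ of the fibre of $\cR_{j_0}^{(\rho)}$ over $\kappa$. Let $\nu\ge1$. Choose an effective Cartier divisor $G$ on $\tX_\kappa$ that dominates the divisors of all the $t_\rho s^\nu$.

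By Lemma \ref{lem-trace}(2), we can write $u=\Tr^e(y)$ with $q>j_0+\nu l$, where $y$ is a section of $\pi^*\cL_\kappa^q((1-q)K_{\tX})$ satisfying
$$\dv(y)\ge qD+(q-1)B+G.$$
Write $q-1=rb+\rho$ with $0\le\rho<r$. Since $\dv(\theta^b)=rb\widetilde\Delta\le(q-1)B$, we obtain
$$y=\theta^b\,t_\rho\, s^\nu\, y'\qquad\text{with}\qquad y'\in U_{q-j_0-\nu l}.$$

Multiplication by $\theta^b$, and the trace of the relative Frobenius of $X\times C$ over $C$, give morphisms of bundles
$$\cR_q^{(\rho)}\to\cR_q^{(q-1)}\to\Fr^{e*}\cR_1.$$
Here the trace is defined over the smooth locus of $X$ and extended by normality. The composite sends $t_\rho s^\nu y'$ to $u\otimes1$. Therefore
$$qa\ge\lambda(t_\rho)+\nu\lambda(s)+(q-j_0-\nu l)a,$$
that is, $\nu(\lambda(s)-la)\le j_0a-\lambda(t_\rho)$. The right side is bounded independently of $\nu$. Hence $\lambda(s)\le la$.

\medskip
\noindent\emph{Step 2. A subalgebra with isomorphic fibres.}

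By Step 1, there is $\beta\in\Q$ such that $\lambda\le m\beta$ on $R_m\setminus\{0\}$, with equality on $J_m\setminus\{0\}$, for all $m\ge 1$. After a finite base change of $C$, and a twist of $\mathcal{P}$ by a line bundle from $C$, we may assume that $\beta=0$.

Then $R_m^{\ge0}$ is the fibre of a strongly semistable subbundle $\cR'_m$ of degree zero, defined on a Frobenius cover of $C$. Such covers are bijective on points. For each $c\in C$, we thus obtain graded algebras
$$R'_c=k\oplus\bigoplus_{m\ge1}\cR'_{m,c}\ \subset\ R_c=k\oplus\bigoplus_{m\ge1}R_{m,c}.$$
The subalgebra $R'_c$ contains the non-zero ideal $\bigoplus_mJ_{m,c}$ of the normal Noetherian domain $R_c$. Hence $R_c$ is the complete integral closure of $R'_c$ in its fraction field. The same holds after extending $k$.

The Jacobian $s_0^{n+1}\,d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)$ of $n+1$ sections of $\cL_c$ is a section of $\cL_c^{n+1}(K_X)$. The product of $r$ Jacobians with $\theta$ defines a morphism of bundles
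$$\Theta\colon\cR_1^{\otimes r(n+1)}\to\cR_{r(n+1)}.$$
It respects the subbundles $\cR'_m$. It is non-zero on the tensor power of $J_{1,c}$, because $J_{1,c}$ embeds $\tX$.

Fix $m_1\ge r(n+1)$, and pass to a cover on which all $\cR'_m$ with $m\le m_1$ are defined. Comparing the fibre functors at $c_0$ and $c_1$ gives linear isomorphisms $\cR'_{m,c_0}\to\cR'_{m,c_1}$ for $m\le m_1$, compatible with multiplication and with $\Theta$. Such collections of isomorphisms are thus parametrized by a non-empty affine $k$-scheme. As $m_1$ grows, the inverse limit of these affine schemes is non-empty. Over some algebraically closed extension $k'$ of $k$, we therefore have a graded isomorphism $R'_{c_0}\otimes k'\simeq R'_{c_1}\otimes k'$ compatible with $\Theta$.

\medskip
\noindent\emph{Step 3. Conclusion.}

This isomorphism extends to the complete integral closures. It therefore comes from an automorphism of $X_{k'}$ that takes $L$ to $L\otimes P$. Jacobians are functorial, so compatibility with $\Theta$ forces this automorphism to preserve $\theta$, and hence $\Delta$. The automorphism scheme is locally of finite type, so such an automorphism already exists over $k$.

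The subgroup of $\Aut(X,\Delta)$ that fixes the numerical class of $L$ has finitely many components, and we have shown that it acts transitively on $L+\Pic^0(X)$. The image of $\varphi_L$ is thus a closed subgroup of finite index in $\Pic^0(X)$, and so it is all of $\Pic^0(X)$. Since $\varphi_L$ is a multiple of $\varphi_H$, the latter is surjective too. \qed

\begin{corollary}\label{cor-translations}
In Theorem \ref{thm-translations}, let $g\colon X\to Z$ be a morphism of varieties with $g_*\cO_X=\cO_Z$. Then $A=\Aut^0(X,\Delta)$ acts on $Z$, and $\varphi_H\colon A\to\Pic^0(Z)$ is surjective for every ample $H$ on $Z$.
\end{corollary}

\begin{proof}
The action descends by Blanchard's lemma. By Theorem \ref{thm-translations}, the largest abelian variety quotient of $A$ has dimension at least $\dim\Alb(X)$. The kernel of the action of $A$ on $\Alb(X)$ is affine, by the Nishi--Matsumura theorem for normal varieties \cite{Bri10}. Hence $A$ acts transitively on $\Alb(X)$, and therefore on its quotient $\Alb(Z)$.

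Let $A_Z$ be the image of $A$ in $\Aut(Z)$. The kernel of $\varphi_H$ on $A_Z$ acts faithfully on a very ample linear system, so it is affine. Its image in $\Alb(Z)$ is then finite. Thus $\dim\varphi_H(A)\ge\dim\Alb(Z)=\dim\Pic^0(Z)$.
\end{proof}

\section{Bounded sets of valuations}\label{sec-valuations}

\subsection{Definition and first properties}
Let $F$ be a finitely generated field of transcendence degree $N$ over $\Fp$, and put $\omega_F=\Omega^N_{F/\Fp}$. A \emph{divisorial valuation} of $F$ is a valuation $v=c\cdot\ord_D$, where $c>0$ and $D$ is a prime divisor on a normal model of $F$ over $\Fp$. This class is stable under restriction and extension along finite field extensions. For a non-zero $\eta\in\omega_F^{\otimes r}$, with $r\in\Z$, put
$$a_v(\eta)=c\,(r+\ord_D\eta).$$
This function is additive in products of forms, and it equals $v$ when $r=0$. A logarithmic form has at most a simple pole along $D$, so
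\begin{equation}\label{eq-dlog}
a_v(d\log g_1\wedge\dots\wedge d\log g_N)\ge0.
\end{equation}
Equality holds if $g_1$ is a uniformizer and the other $g_i$ are units that lift a separating transcendence basis of the residue field.

\begin{definition}
A set $\cV$ of divisorial valuations of $F$ is \emph{bounded} if
\begin{enumerate}
\item[(i)] for each $h\in F^\times$, the function $v\mapsto v(h)$ is bounded on $\cV$;
\item[(ii)] for some non-zero $\eta\in\omega_F^{\otimes r}$ with $r\ge1$, the function $v\mapsto a_v(\eta)$ is bounded above on $\cV$.
\end{enumerate}
\end{definition}

By (i) and \eqref{eq-dlog}, the function $a_v(\eta)$ is then bounded on both sides, for every $\eta$. We call an additive map $\delta\colon F\to F$ \emph{bounded on $\cV$} if there is a constant $C$ with $v(\delta g)\ge v(g)-C$ for all $g\in F$ and $v\in\cV$.

\begin{lemma}\label{lem-operators}
If $\cV$ satisfies {\rm(i)}, then the following are equivalent:
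\begin{enumerate}
\item[(a)] $\cV$ is bounded;
\item[(b)] every derivation of $F$ is bounded on $\cV$;
\item[(c)] for all $q$, every $F^q$-linear endomorphism of $F$ is bounded on $\cV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_N$ be a separating transcendence basis. Put $\partial_i=x_i\,\partial/\partial x_i$ and $\eta_0=\bigwedge_id\log x_i$. Replacing $x_i$ by $g$ in $\eta_0$ gives the form $(\partial_ig/g)\,\eta_0$. By \eqref{eq-dlog}, we get $v(\partial_ig)\ge v(g)-a_v(\eta_0)$. Thus (a) implies (b). Conversely, given $v$, choose $g_1,\dots,g_N$ with equality in \eqref{eq-dlog}. Then $a_v(\eta_0)=-v(\det(\partial_ig_j/g_j))$, so (b) implies (a).

Derivations are $F^p$-linear, so (c) implies (b). Assume (b). Bounded maps form a ring, and $\mathrm{End}_{F^p}(F)$ is generated by $F$ and the derivations. This gives (c) for $q=p$. In particular, if $g=\sum b_ig_i^p$ for a fixed basis $(b_i)$ of $F$ over $F^p$, then $v(g_i^p)\ge v(g)-C$. By iteration, $g=\sum b_Ig_I^q$ for a fixed basis $(b_I)$ over $F^q$, with $v(g_I^q)\ge v(g)-C'$. An $F^q$-linear map $\delta$ sends $g$ to $\sum\delta(b_I)g_I^q$, so it is bounded.
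\end{proof}

\begin{lemma}\label{lem-extension}
Let $E\subset F$ be a finite extension. A set $\cV$ of divisorial valuations of $F$ is bounded if and only if its restriction $\cV|_E$ is bounded.
\end{lemma}

\begin{proof}
Condition (i) passes from $E$ to $F$ by using the minimal polynomials of $h$ and $1/h$. It clearly passes from $F$ to $E$. We therefore assume (i), and treat separable and purely inseparable extensions in turn.

Suppose that $F/E$ is separable. The derivations of $E$ extend to $F$, and they span the derivations of $F$. So $\cV|_E$ is bounded if $\cV$ is. Conversely, suppose that $\cV|_E$ is bounded, and let $\partial$ be a derivation of $E$. Let $(b_i)$ and $(b_i^*)$ be bases of $F$ over $E$ that are dual for the trace. Apply $\partial$ to the identity $g=\sum\Tr_{F/E}(gb_i^*)\,b_i$. We obtain
$$v(\partial g)\ge\min_{v'}v'(g)-C,$$
where $v'$ runs over the extensions of $v|_E$ to $F$, and $C$ is independent of $v$ and $g$. By weak approximation, there is $u$ with $v(u)=0$ and with $v'(u)$ as large as we like for all $v'\neq v$. The inequality for $u^pg$ then reads $v(\partial g)\ge v(g)-C$.

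Suppose next that $F^q\subset E$. A derivation of $E$ is $F^{pq}$-linear, so it extends to an $F^{pq}$-linear endomorphism of $F$. By Lemma \ref{lem-operators}, $\cV|_E$ is bounded if $\cV$ is. For the converse, apply this implication to $F^q\subset E$, and identify $F^q$ with $F$ by Frobenius.
\end{proof}

\begin{lemma}\label{lem-izumi}
Let $F$ be the function field of a geometrically integral variety $Z$ over a finitely generated field $k_1$. Let $u_1,\dots,u_m\in F$ be linearly independent over $k_1$, and let $\cV$ be bounded. There is a constant $C$ such that
$$\Big|\,v\Big(\sum_jx_ju_j\Big)-\min_jv(x_j)\Big|\le C\qquad\text{for all }v\in\cV\text{ and }x\in k_1^m\setminus\{0\}.$$
\end{lemma}

\begin{proof}
The lower bound on $v(\sum x_ju_j)$ follows from (i). For the upper bound, take a smooth geometric point of $Z$ at which all the $u_j$ are regular, with local ring $(\cO,\mathfrak{m})$. For $q\gg0$, the $u_j$ are linearly independent in $\cO/\mathfrak{m}^{[q]}$. They are then part of a basis of the free $\cO^q$-module $\cO$, and hence are linearly independent over $k_1F^q$. So each map $\sum x_ju_j\mapsto x_i$ extends to an $F^q$-linear endomorphism of $F$. Apply Lemma \ref{lem-operators}(c).
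\end{proof}

\subsection{Boundedness of orbits}
Let $(X,\Delta)$ be a geometrically integral Calabi--Yau pair over a finitely generated field $k_1$, with an $F$-regular model $(\tX,B)$. Put $F_X=k_1(X)$. Spreading out over a smooth model of $k_1$ shows that the divisor on $X$ of a non-zero element of $\omega_{F_X}$ is a canonical divisor. Hence there is $\Omega\in\omega_{F_X}^{\otimes r}$, with $r\ge1$, whose divisor on $X$ is $-r\Delta$. Its divisor on $\tX$ is $-r\widetilde\Delta$.

\begin{lemma}\label{lem-criterion}
Let $\cV$ be a set of divisorial valuations of $F_X$. Suppose that $v(x)$ is bounded on $\cV$ for each $x\in k_1^\times$, and that $a_v(\Omega)$ is bounded above on $\cV$. Then $\cV$ is bounded.
\end{lemma}

\begin{proof}
We have to prove (i). Embed $\tX$ in a projective space over $k_1$, with coordinates $z_i$ that are non-zero on $\tX$. After splitting $\cV$ into finitely many subsets, we may assume that $v(z_i/z_0)\ge0$ for all $i$ and all $v\in\cV$. Let $U$ be the affine chart $z_0\ne0$. Each element of $\cO(U)$ is a polynomial in the $z_i/z_0$ over $k_1$, so its valuation is bounded below on $\cV$. It remains to bound $v(h)$ from above for non-zero $h\in\cO(U)$.

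Choose $q$ and $\psi\in\omega_{F_X}^{\otimes(1-q)}$ as in \eqref{eq-sfr}. Let $v=c\cdot\ord_D$. The trace sends sections regular along $D$ to functions regular along $D$, and $\Tr^e(t^q\,\cdot)=t\Tr^e(\cdot)$. Hence $\ord_D\Tr^e(h\psi)\ge\lfloor\ord_D(h\psi)/q\rfloor$. As $\Tr^e(h\psi)=1$, we get $\ord_D(h\psi)\le q-1$, which means that
$$v(h)+a_v(\psi)\le0.$$
Since $B\ge\widetilde\Delta$, the function $\psi^r\Omega^{q-1}$ lies in $\cO(U)$. So $ra_v(\psi)+(q-1)a_v(\Omega)$ is bounded below on $\cV$. It follows that $a_v(\psi)$ is bounded below, and that $v(h)$ is bounded above.
\end{proof}

\begin{definition}
A group $\Gamma$ acts \emph{boundedly} on $F$ if, for every bounded set $\cV$, the set $\{v\circ\gamma\mid v\in\cV,\ \gamma\in\Gamma\}$ is bounded.
\end{definition}

\begin{proposition}\label{prop-bounded}
A subgroup $\Gamma$ of $\PsAut(X,\Delta)$ acts boundedly on every $\Gamma$-stable subfield $F$ of $F_X$.
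\end{proposition}

\begin{proof}
First let $F=F_X$. For $\gamma\in\Gamma$, we have $\gamma\Omega=\chi\Omega$ with $\chi\in k_1^\times$. We claim that $v(\chi)=0$ for every divisorial valuation $v$. Otherwise, after replacing $\gamma$ by its inverse if necessary, we have $v(\chi)<0$. The valuations $v\circ\gamma^m$ with $m\ge0$ agree on $k_1$, and
$$a_{v\circ\gamma^m}(\Omega)=a_v(\Omega)+m\,v(\chi).$$
By Lemma \ref{lem-criterion}, they form a bounded set. But the right side tends to $-\infty$, which is impossible on a bounded set. This proves the claim. Thus $v\circ\gamma$ and $v$ have the same restriction to $k_1$, and $a_{v\circ\gamma}(\Omega)=a_v(\Omega)$. Lemma \ref{lem-criterion} gives the result.

For a general $F$, choose a transcendence basis $t=(t_i)$ of $F_X$ over $F$. Let $\cV$ be a bounded set for $F$. The Gauss extensions to $F(t)$ form a bounded set, because $a_v(\eta\wedge\bigwedge_i d\log t_i)=a_v(\eta)$ for $\eta\in\omega_F$. Extend these valuations to $F_X$, compose them with the elements of $\Gamma$, and restrict back to $F(t)$. The resulting set is bounded, by the first case and Lemma \ref{lem-extension}. Its restriction to $F$ is $\{v\circ\gamma\mid v\in\cV,\ \gamma\in\Gamma\}$. Derivations of $F$ extend to $F(t)$, so this set is bounded by Lemma \ref{lem-operators}.
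\end{proof}

\section{Descent of pseudoautomorphisms}

\begin{theorem}\label{thm-finite}
Let $k_0\subset k_1$ be a finite normal extension of finitely generated fields. Let $Z$ be a geometrically integral variety over $k_1$, let $(Y,\Delta_Y)$ be a Calabi--Yau pair over $k_0$, and let $f\colon Z\to Y$ be a finite surjective $k_0$-morphism. Let $\Gamma$ be a finitely generated group of pseudoautomorphisms of $Z$ over $k_1$ that acts boundedly on $k_1(Z)$. For an ample divisor $H$ on $Z$, put
$$\Sigma=\{\gamma\in\Gamma\mid\gamma^{-1}H\sim_\Q f^*L\text{ for some $\Q$-divisor $L$ on $Y$}\}.$$
Let $\Lambda<\Gamma$ be the subgroup of elements that descend to $\PsAut(Y,\Delta_Y)$. Then $\Sigma$ is contained in finitely many left cosets of $\Lambda$.
\end{theorem}

\begin{proof}
Let $E\subset F$ be the function fields of $Y$ and $Z$, and let $d=[F:E]$. Choose $\eta\in\omega_E^{\otimes r}$, with $r\geq 1$, whose divisor on $Y$ is $-r\Delta_Y$. The prime divisors of $Y$ are the images of those of $Z$. So an element of $\Gamma$ that preserves $E$ and fixes $\eta$ belongs to $\Lambda$. It is therefore enough to prove that the pair $(\gamma E,\gamma\eta)$ takes finitely many values for $\gamma\in\Sigma$.

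\medskip
\noindent\emph{Step 1. Norm forms.}

Let $T=f^*f_*$, acting on Weil divisors, and put $T_\gamma=\gamma T\gamma^{-1}$. For $\gamma\in\Sigma$, we have $T_\gamma H\sim_\Q dH$. The torsion subgroup of $\Cl(Z)$ is finite. After replacing $H$ by a divisor equivalent to a multiple of it, we may thus assume that $H$ is effective and very ample, and that for each $\gamma\in\Sigma$,
$$T_\gamma H-dH=\dv(g_\gamma)\qquad\text{for some }g_\gamma\in F^\times.$$
Fix a basis $h_0=1,h_1,\dots,h_s$ of $H^0(Z,H)\subset F$, and a basis $(u_j)$ of $U=H^0(Z,dH)\subset F$. Define $c_{\gamma,\alpha}\in\gamma E$ by the polynomial identity
$$\mathrm{Nm}_{F/\gamma E}\Big(\sum_it_ih_i\Big)=\sum_\alpha c_{\gamma,\alpha}t^\alpha.$$
The coefficient of $t_0^d$ is $1$.

The norm from $F$ to $\gamma E$ acts on divisors by $T_\gamma$. This has two consequences. First, $\dv(c_{\gamma,\alpha})\ge-T_\gamma H$, so $g_\gamma$ and all the $g_\gamma c_{\gamma,\alpha}$ lie in $U$. Second, the norm of $g_\gamma$ has divisor $(T_\gamma^2-dT_\gamma)H=0$, so
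\begin{equation}\label{eq-constant}
\mathrm{Nm}_{F/\gamma E}(g_\gamma)\in k_1^\times.
\end{equation}

\medskip
\noindent\emph{Step 2. Local estimates.}

Let $S_0$ be a normal projective model of $k_0$ over $\Fp$, and let $S_1$ be its normalization in $k_1$. Over a dense open subset $S_0^\circ\subset S_0$, with preimage $S_1^\circ$, spread out $f$ to a finite morphism $\mathcal{Z}\to\mathcal{Y}$ of normal schemes. After shrinking $S_0^\circ$, we may assume the following.
\begin{itemize}
\item The morphism $\mathcal{Z}\to S_1^\circ$ is flat and projective, with geometrically integral fibres.
\item The generators of $\Gamma$, and hence all its elements, are pseudoautomorphisms of $\mathcal{Z}$.
\item We have $\dv(\eta)\le0$ on $\mathcal{Y}$.
\item The $h_i$ and $u_j$ are regular at the generic point of each fibre, and the $u_j$ remain linearly independent on each fibre.
\end{itemize}

We identify a prime divisor $w$ of $S_1$ with its normalized valuation, and call it \emph{good} if it meets $S_1^\circ$. For good $w$, let $v_w$ be the order of vanishing along its preimage in $\mathcal{Z}$. This valuation extends $w$ and is fixed by $\Gamma$. For each of the finitely many other $w$, let $v_w$ be any divisorial valuation of $F$ that extends $w$. Extend each $v_w$ to a valuation $\overline{v}_w$ of an algebraic closure $\overline{F}$.

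Let $\sigma_1,\dots,\sigma_d$ be the $E$-embeddings $F\to\overline{F}$, each repeated according to the inseparable degree, with $\sigma_1$ the inclusion. They restrict to automorphisms of $k_1$ over $k_0$. Extend each $\gamma\in\Gamma$ to an automorphism $\overline\gamma$ of $\overline{F}$, and put
$$v_{w,j}^\gamma=\overline{v}_w\circ\overline\gamma\circ\sigma_j\circ\gamma^{-1}.$$
This valuation of $F$ restricts to $w\circ\sigma_j$ on $k_1$, and $v_{w,1}^\gamma=v_w$. Moreover, $v_{w,j}^\gamma\circ\gamma$ and $v_w\circ\gamma$ have the same restriction to $E$.

If $w$ is good, the last property shows that $v_{w,j}^\gamma\circ\gamma$ comes from a prime divisor of $\mathcal{Z}$, because $\mathcal{Z}$ is the normalization of $\mathcal{Y}$ in $F$. Its restriction to $k_1$ determines that divisor, and we get $v_{w,j}^\gamma=v_{w\circ\sigma_j}$. For arbitrary $w$, the set of all $v_{w,j}^\gamma$ is bounded. Indeed, the $v_w\circ\gamma$ form a bounded set by hypothesis. So do the $v_{w,j}^\gamma\circ\gamma$, by Lemma \ref{lem-extension}, and we apply the hypothesis once more.

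For an element $u$ of $U$, or a tuple of such elements, let $w(u)$ be the minimum of $w$ on its coordinates in the basis $(u_j)$. By the above and Lemma \ref{lem-izumi}, there are constants $C_w\ge0$, equal to zero for good $w$, such that
\begin{equation}\label{eq-local}
v_{w,j}^\gamma(h_i)\ge-C_w\qquad\text{and}\qquad\big|v_{w,j}^\gamma(u)-(w\circ\sigma_j)(u)\big|\le C_w
\end{equation}
for all $\gamma$, $i$, $j$ and all non-zero $u\in U$.

\medskip
\noindent\emph{Step 3. There are finitely many norm forms.}

Measure degrees on $S_1$ by an ample divisor pulled back from $S_0$. Then $\deg(w\circ\sigma_j)=\deg(w)$. Put $C=\sum_w\deg(w)C_w$, and consider the usual projective height
$$\hgt(u)=-\sum_w\deg(w)\,w(u).$$
A projective space has finitely many $k_1$-points of bounded height. This is because $S_1$, being projective over a finite field, carries finitely many effective divisors of bounded degree. If $k_1$ is itself finite, the sums are empty and finiteness is clear.

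The norm from $F$ to $\gamma E$ is the product of the embeddings $\overline\gamma\sigma_j\gamma^{-1}$. By \eqref{eq-constant}, the product formula and \eqref{eq-local}, we get
$$0=\sum_{j=1}^d\sum_w\deg(w)\,v_{w,j}^\gamma(g_\gamma)\le-d\,\hgt(g_\gamma)+dC.$$
Thus $\hgt(g_\gamma)\le C$. The first inequality in \eqref{eq-local} gives $v_w(c_{\gamma,\alpha})\ge-dC_w$. The second, with $j=1$, then gives
$$w(g_\gamma c_{\gamma,\alpha})\ge w(g_\gamma)-(d+2)C_w.$$
Hence the tuple $(g_\gamma c_{\gamma,\alpha})_\alpha$ has height at most $(d+3)C$. It takes finitely many values up to scaling by $k_1^\times$. One of its entries is $g_\gamma$, so the tuple $(c_{\gamma,\alpha})_\alpha$ takes finitely many values.

The field generated over $k_0$ by the $c_{\gamma,\alpha}$ is contained in $\gamma E$. It contains the coefficients of the characteristic polynomial of each $h_i$ over $\gamma E$. Therefore $F=k_1(h_1,\dots,h_s)$ is finite over it. After splitting $\Sigma$ into finitely many subsets, we may assume that all the fields $\gamma E$ contain one subfield $E_0$ with $[F:E_0]<\infty$.

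If $F/E_0$ is inseparable, it may still have infinitely many intermediate fields. The next step uses the Calabi--Yau condition on $Y$ to deal with this.

\medskip
\noindent\emph{Step 4. There are finitely many pairs $(\gamma E,\gamma\eta)$.}

Let $W$ be a normal projective model of $E_0$ over $\Fp$. Let $\pi_\gamma\colon W_\gamma\to W$ and $\widehat\pi\colon\widehat{W}\to W$ be its normalizations in $\gamma E$ and in $F$. We claim that there is an effective divisor $D$ on $W$, independent of $\gamma$, such that
\begin{equation}\label{eq-upper}
\dv(\gamma\eta)\le\pi_\gamma^*D\qquad\text{on }W_\gamma.
\end{equation}

Let $P$ be a prime divisor of $\widehat{W}$, with valuation $v$ and image $P_\gamma\subset W_\gamma$. If $e_\gamma\geq 1$ is the ramification index of $P$ over $P_\gamma$, then
$$e_\gamma\,\big(r+\ord_{P_\gamma}(\gamma\eta)\big)=a_{(v\circ\gamma)|_E}(\eta).$$
Outside a finite set that is independent of $\gamma$, the divisor $P$ is also a prime divisor of $\mathcal{Z}$. In that case, $(v\circ\gamma)|_E$ comes from a prime divisor of $\mathcal{Y}$, and so $\ord_{P_\gamma}(\gamma\eta)\le0$. For each remaining $P$, the valuations $(v\circ\gamma)|_E$ form a bounded set, by hypothesis and Lemma \ref{lem-extension}. So $\ord_{P_\gamma}(\gamma\eta)$ is bounded above. This proves \eqref{eq-upper}.

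The sheaf $\cE_\gamma=\pi_{\gamma*}\cO_{W_\gamma}$ is a saturated subsheaf of $\widehat\pi_*\cO_{\widehat{W}}$, of rank $m=[F:E_0]/d$. Duality gives $\pi_{\gamma*}\omega_{W_\gamma}\simeq\mathcal{H}om(\cE_\gamma,\omega_W)$. Taking first Chern classes in $\Cl(W)$, we find
$$c_1(\cE_\gamma)+\pi_{\gamma*}K_{W_\gamma}=-c_1(\cE_\gamma)+mK_W.$$
Fix a polarization on $W$. Together with \eqref{eq-upper}, this identity gives
$$2r\deg\cE_\gamma\ge m\deg(rK_W-D).$$
By Grothendieck's lemma \cite[Lemma 1.7.9]{HL10}, the saturated subsheaves of a fixed torsion-free sheaf whose degree is bounded below form a bounded family. So the $\cE_\gamma$ correspond to $\Fp$-points of finitely many projective Quot schemes, and they are finite in number. The generic fibre of $\cE_\gamma$ is $\gamma E$. Hence there are finitely many fields $\gamma E$.

Finally, fix $\gamma_0$, and consider those $\gamma$ with $\gamma E=\gamma_0E$. By \eqref{eq-upper}, the function $\gamma_0\eta/\gamma\eta$ belongs to $H^0(W_{\gamma_0},\pi_{\gamma_0}^*D-\dv(\gamma_0\eta))$. This is a finite dimensional vector space over $\Fp$, and hence a finite set. So $\gamma\eta$ takes finitely many values.
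\end{proof}

\begin{remark}\label{rem-regular}
If $\gamma\in\Lambda$ is an automorphism of $Z$, then it descends to an automorphism of $Y$. Indeed, normality and going-down give $\cO_{Y,f(z)}=\cO_{Z,z}\cap E$ for all $z\in Z$. So $\gamma$ permutes the local rings of $Y$.
\end{remark}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm-main}]
We prove (1) and (2) together, as the nef and the movable case. We may assume that $\dim Y\ge1$. By Lemma \ref{lem-model}, the pair $(X,\Delta)$ has an $F$-regular model.

\medskip
\noindent\emph{Step 1. Stein factorization.}

Factor $f$ as $X\xrightarrow{g}Z\to Y_{\kb}$, with $g_*\cO_X=\cO_Z$ and the second map finite. In the movable case, $Z=X$, and we put $\mathcal{G}=\PsAut(X,\Delta)$. In the nef case, let $\mathcal{G}<\Aut(X,\Delta)$ be the subgroup that preserves the set of curves contracted by $g$. It acts on $Z$ by the rigidity lemma. In both cases, $\mathcal{G}$ contains $\Aut^0(X,\Delta)$. We claim that its image $\mathcal{G}^*$ in $\GL(N^1(Z))$ is of polyhedral type on $\cC_Z$.

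In the movable case, this is the hypothesis. In the nef case, let $\Pi$ be a rational polyhedral fundamental domain on $\Nef^+(X)$. Consider the faces $\Pi_i$ of $\Pi$ whose relative interior has a translate meeting $g^*\Amp(Z)$. For each of them, choose such a translate, by $\gamma_i\in\Aut(X,\Delta)$ say. All classes in the relative interior of $\gamma_i\Pi_i$ vanish on the same curves, and these are the curves contracted by $g$.

Every $x\in g^*\Amp(Z)$ lies in the relative interior of $\gamma\Pi_i$ for some $\gamma$ and $i$. By the previous observation, $\gamma\gamma_i^{-1}\in\mathcal{G}$. So the $\mathcal{G}$-translates of $\sum_i(\gamma_i\Pi_i\cap g^*N^1(Z))$ cover $g^*\Amp(Z)$. This proves the claim.

By Theorem \ref{thm-loo}, some finitely generated subgroup $\Gamma_1<\mathcal{G}$ maps onto $\mathcal{G}^*$.

\medskip
\noindent\emph{Step 2. Fields of definition.}

Choose finitely generated fields $k_0\subset k$ and $k_1\subset\kb$, with $k_1$ finite and normal over $k_0$, that are large enough for the following to hold.
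\begin{itemize}
\item The pair $(Y,\Delta_Y)$ comes from a Calabi--Yau pair $(Y_0,\Delta_{Y_0})$ over $k_0$, and $N^1(Y_0)=N^1(Y)$.
\item The pair $(X,\Delta)$, its $F$-regular model, the two morphisms of Step 1 and the group $\Gamma_1$ are defined over $k_1$. The resulting model $Z_1$ of $Z$ satisfies $N^1(Z_1)=N^1(Z)$.
\end{itemize}
Any finite subset of $\kb$ can be included in $k_1$, by adjoining to $k_0$ the coefficients of the minimal polynomials over $k$. So such fields exist, and we may enlarge them later.

We obtain a finite surjective morphism $f_1\colon Z_1\to Y_0$, of degree $d$ say. Let $T=f_1^*f_{1*}$. By Lemma \ref{lem-norm} and Proposition \ref{prop-convex}, the centralizer $\mathcal{G}^*_T$ of $T$ in $\mathcal{G}^*$ induces a group of polyhedral type on $\cC_Y$.

\medskip
\noindent\emph{Step 3. Correction by translations.}

Let $H$ be the pullback to $Z_1$ of an ample Cartier divisor on $Y_0$. For each $\gamma\in\Gamma_1$ with image in $\mathcal{G}^*_T$, put
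$$H_\gamma=\tfrac1d\,\gamma T\gamma^{-1}H.$$
Then $H_\gamma\equiv H$, and $\gamma^{-1}H_\gamma$ is the pullback of a $\Q$-Cartier divisor on $Y_0$. As $\Cl(Z_1)$ is finitely generated, the classes $H_\gamma-H$ lie in a finitely generated subgroup of $\Pic^0(Z)\otimes\Q$.

The group $\Pic^0(Z)$ is divisible, so it maps onto $\Pic^0(Z)\otimes\Q$. By Corollary \ref{cor-translations}, there is then a finitely generated subgroup $A_1<\Aut^0(X,\Delta)$ that contains, for each such $\gamma$, an element $a$ with $aH-H\sim_\Q H-H_\gamma$. Since $a$ acts trivially on $\Pic^0(Z)$, we have $aH_\gamma\sim_\Q H$. Hence
\begin{equation}\label{eq-normalized}
(a\gamma)^{-1}H\sim_\Q\gamma^{-1}H_\gamma,
\end{equation}
and the right side is pulled back from $Y_0$. Note that $a\gamma$ and $\gamma$ have the same image in $\mathcal{G}^*$.

\medskip
\noindent\emph{Step 4. Descent.}

Let $\Gamma$ be the group generated by $\Gamma_1$ and $A_1$. Enlarge $k_0$ and $k_1$ so that $\Gamma$ is defined over $k_1$. We keep the subgroup $\mathcal{G}^*_T$ defined in Step 2. The relations \eqref{eq-normalized} hold over the new field $k_1$, because they hold over $\kb$.

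By Proposition \ref{prop-bounded}, $\Gamma$ acts boundedly on $k_1(Z_1)$. So Theorem \ref{thm-finite} applies to its action on $Z_1$. By Step 3, the image of $\Sigma$ in $\mathcal{G}^*$ contains $\mathcal{G}^*_T$. Thus $\mathcal{G}^*_T$ is covered by finitely many cosets of the image $\Lambda^*$ of $\Lambda$. The group $\Lambda^*\cap\mathcal{G}^*_T$ therefore has finite index in $\mathcal{G}^*_T$, and it induces a group of polyhedral type on $\cC_Y$.

After base change from $k_0$ to $k$, the elements of $\Lambda$ give elements of $\PsAut(Y,\Delta_Y)$. In the nef case they give automorphisms, by Remark \ref{rem-regular}. Hence $\Aut^*(Y,\Delta_Y)$ in the nef case, and $\PsAut^*(Y,\Delta_Y)$ in the movable case, is of polyhedral type on $\cC_Y$. Theorem \ref{thm-loo} provides the fundamental domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-quotients}]
By Theorem \ref{thm-main}, it is enough to show that a positive multiple of $-K_{X/G}$ has a non-zero section. This can be checked over $\kb$. There, the quotient map is a composite of quotients by group schemes of height one, followed by a quotient by a finite group. Let $\pi\colon W\to W'$ be one of these maps, and suppose that $-K_W$ is $\Q$-linearly equivalent to an effective divisor.

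For a finite group, $-\pi^*K_{W'}\sim-K_W+R$, where $R\ge0$ is the ramification divisor. For a group scheme of height one, $W'$ is the quotient by the foliation $\mathcal{F}$ that its Lie algebra generates, and
$$-\pi^*K_{W'}\sim-K_W+(p-1)\,c_1(\mathcal{F})$$
by \cite{Eke87}. The class $c_1(\mathcal{F})$ is effective, because $\mathcal{F}$ is generically generated by global vector fields. In both cases, pushing forward shows that $-K_{W'}$ is $\Q$-linearly equivalent to an effective divisor. We conclude by induction.

For a finite subgroup $G$ of $\Aut(X,\Delta)$, the boundary of the quotient pair is $\Delta_G=\pi_*(\Delta+R)/\deg\pi$. It is effective, and $K_{X/G}+\Delta_G\sim_\Q0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-products}]
On each factor $\mathbb{P}^m$, take as boundary one half of a smooth hypersurface of degree $2m+2$. On the other factors, take the zero boundary. This makes $X$ into a klt Calabi--Yau pair with simple normal crossings.

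All factors except the abelian one have trivial Albanese variety. So $N^1(X)$ is the direct sum of the N\'eron--Severi spaces of the factors, and $\Nef(X)$ is the direct sum of their nef cones. A movable divisor restricts to a movable divisor on a general copy of each factor, and is nef there. Hence the closed movable cone of $X$ equals $\Nef(X)$.

Each factor satisfies the nef cone conjecture. This is clear for projective spaces, and it is proved in \cite{PS12}, \cite{BMS} and \cite{LM18} for the other factors. So $X$, with its boundary, satisfies both versions of the conjecture. Apply Theorem \ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-homeo}]
One implication is Theorem \ref{thm-main}. For the other, a relative Frobenius $X\to X^{(q)}$ factors through a finite surjective morphism $X'\to X^{(q)}$, to which the theorem applies. The pairs $(X,\Delta)$ and $(X^{(q)},\Delta^{(q)})$ differ by an automorphism of the ground field, so each version of the conjecture is equivalent for them.
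\end{proof}

\section{Examples}

The first example explains why we allow the target pair to have arbitrary singularities.

\begin{example}
Let $p=2$, and let $E$ be a supersingular elliptic curve. The map $E\to E/\{\pm1\}=\mathbb{P}^1$ has a single branch point. By the Hurwitz formula, the quotient pair is $(\mathbb{P}^1,2\cdot\infty)$, which is not log canonical. So a wild quotient of a smooth variety can lie outside the klt setting. Corollary \ref{cor-products} nevertheless applies to every finite quotient of the products it lists.
\end{example}

The second example involves non-reduced group schemes and imperfect fields.

\begin{example}
Let $p=2$, let $A$ be an abelian variety, and let $S$ be a supersingular Enriques surface. Then $S$ has a non-zero vector field. For $m\geq 1$, the Frobenius kernel of the automorphism scheme of $X=A\times S^m$ is therefore larger than that of $A$. Corollary \ref{cor-quotients} gives both cone conjectures for the quotient of $X$ by any subgroup scheme of this kernel, with any boundary that makes it Calabi--Yau. It does the same for every twisted form of $X$ over an arbitrary field of characteristic $2$, and for its quotients by finite group schemes.
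\end{example}

The last example shows that the Calabi--Yau condition on the target cannot be omitted from Theorem \ref{thm-main}.

\begin{example}\label{ex-sharp}
Let $A$ be the square of an elliptic curve over an algebraically closed field. Let $L$ be sufficiently ample, and let $s\in H^0(A,L^p)$ be general. Consider the cover $\pi\colon Y\to A$ defined by $z^p=s$. Since $ds$ has isolated zeros, $Y$ is normal. By adjunction, $K_Y\sim(p-1)\pi^*L$ is ample. The map $\pi$ is purely inseparable, so $Y$ is the image of a Frobenius twist of $A$ under a finite morphism. That abelian surface satisfies the cone conjecture.

On the other hand, $\pi^*$ identifies $\Nef(Y)$ with $\Nef(A)$, which is a round cone of dimension at least three. The group $\Aut^*(Y)$ fixes the ample class $K_Y$, so it is finite. It therefore has no rational polyhedral fundamental domain on $\Nef^+(Y)$.
\end{example}

\begin{thebibliography}{BLvL20}

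\bibitem[BLvL20]{BLvL} M.~Bright, A.~Logan and R.~van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, Eur. J. Math. \textbf{6} (2020).

\bibitem[BMS26]{BMS} S.~Brandhorst, G.~Martin and T.~Schnieders, \emph{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.

\bibitem[Bri10]{Bri10} M.~Brion, \emph{Some basic results on actions of nonaffine algebraic groups}, in: Symmetry and spaces, Progr. Math. \textbf{278}, Birkh\"auser, 2010.

\bibitem[CP08]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra \textbf{320} (2008) and \textbf{321} (2009).

\bibitem[DM82]{DM82} P.~Deligne and J.~S.~Milne, \emph{Tannakian categories}, in: Lecture Notes in Math. \textbf{900}, Springer, 1982.

\bibitem[Eke87]{Eke87} T.~Ekedahl, \emph{Foliations and inseparable morphisms}, in: Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46}, Part 2, 1987.

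\bibitem[Fuj83]{Fuj83} T.~Fujita, \emph{Vanishing theorems for semipositive line bundles}, in: Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[FZ26]{FZ26} J.~Fan and L.~Zhang, \emph{The structure of varieties with nef anticanonical divisor in positive characteristic}, arXiv:2611.19691.

\bibitem[Gac25]{Gac25} C.~Gachet, \emph{Well-clipped cones under finite quotients and applications to the cone conjecture}, arXiv:2504.01753.

\bibitem[HL10]{HL10} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[HW02]{HW02} N.~Hara and K.-i.~Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).

\bibitem[Kah06]{Kah06} B.~Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France \textbf{134} (2006).

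\bibitem[Lan04]{Lan04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. \textbf{159} (2004).

\bibitem[Lan11]{Lan11} A.~Langer, \emph{On the S-fundamental group scheme}, Ann. Inst. Fourier \textbf{61} (2011).

\bibitem[LB17]{LB17} F.~Lo Bianco, \emph{An application of $p$-adic integration to the dynamics of a birational transformation preserving a fibration}, arXiv:1707.09534.

\bibitem[LM18]{LM18} M.~Lieblich and D.~Maulik, \emph{A note on the cone conjecture for K3 surfaces in positive characteristic}, Math. Res. Lett. \textbf{25} (2018).

\bibitem[Loo14]{Loo14} E.~Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. \textbf{150} (2014).

\bibitem[MN15]{MN15} M.~Musta\c{t}\u{a} and J.~Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. \textbf{2} (2015).

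\bibitem[PS12]{PS12} A.~Prendergast-Smith, \emph{The cone conjecture for abelian varieties}, J. Math. Sci. Univ. Tokyo \textbf{19} (2012).

\bibitem[PZ19]{PZ} Zs.~Patakfalvi and M.~Zdanowicz, \emph{The weak Beauville--Bogomolov decomposition in characteristic $p\ge0$}, with an appendix joint with G.~Codogni, arXiv:1912.12742.

\bibitem[Sch14]{Sch14} K.~Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014).

\bibitem[Ser26]{Ser26} D.~Serebrennikov, \emph{Constructibility aspects of the cone conjecture}, arXiv:2604.27303.

\bibitem[Sze99]{Sze99} B.~Szendr\H{o}i, \emph{Some finiteness results for Calabi--Yau threefolds}, J. London Math. Soc. \textbf{60} (1999).

\bibitem[Tem16]{Tem16} M.~Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Simons Symposia, Springer, 2016.

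\bibitem[Tot10]{Tot10} B.~Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension 2}, Duke Math. J. \textbf{154} (2010).

\bibitem[Xu20]{JXu} J.~Xu, \emph{Homogeneous fibrations on log Calabi--Yau varieties}, Manuscripta Math. \textbf{162} (2020).

\bibitem[Xu26]{FXu} F.~Xu, \emph{On the cone conjecture and boundedness of rationally connected pairs}, arXiv:2612.18546.

\bibitem[Zha26]{Zha26} Y.~Zhang, \emph{A criterion for associated bundles and the weak Beauville--Bogomolov decomposition}, arXiv:2608.10219.

\end{thebibliography}

\end{document}
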